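\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hypersurfaces with constant CR symbol]{Existence and moduli of $2$-nondegenerate real hypersurfaces with constant CR symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

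\begin{document}

\begin{abstract}
We study uniformly $2$-nondegenerate hypersurfaces in $\C^{n+1}$, $n\geq3$, with a rank $1$ Levi kernel and constant CR symbol. For nilpotent symbols, Kol\'a\v{r}, Kossovskiy and Sykes found explicit families depending on functions of one variable. We give, for every nilpotent symbol, an explicit family depending on functions of at least $n$ variables, and we prove that this freedom survives biholomorphic equivalence. We also obtain explicit families with infinitely many moduli for every symbol whose semisimple part is regular. Conversely, we show that no other symbol is the constant symbol of a tube or of a pseudoconvex hypersurface. In particular, exactly $n-1$ symbols occur as constant symbols of pseudoconvex hypersurfaces, and each of them has infinitely many moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first local invariant of a uniformly $2$-nondegenerate hypersurface is its CR symbol, introduced by Porter and Zelenko \cite{PZ}. The absolute parallelisms of \cite{PZ,SZ} are built for structures whose symbol is the same at all points. Constancy of the symbol is an overdetermined condition, and this paper concerns two questions about it. Sykes and Zelenko \cite[Introduction]{SZ} asked whether a symbol with no homogeneous model can still be a constant symbol. Kol\'a\v{r}, Kossovskiy and Sykes \cite[Introduction]{KKS} asked how many structures share a given constant symbol.

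Throughout, hypersurfaces lie in $\C^{n+1}$ with $n\geq 3$ and have a rank $1$ Levi kernel. It is shown in \cite{KKS} that the tubes
\begin{equation}\label{KKS}
x_0=f(x_1)+\sum_{j,k\geq1,\ j+k\leq n}x_jx_kx_n^{n-j-k}
\end{equation}
have a constant nilpotent symbol with one Jordan block, and their equivalence problem is solved there for $n>4$. Sums of such equations realize all nilpotent symbols, with one function of one variable for each block. Later, Gregorovi\v{c}, Kol\'a\v{r} and Sykes \cite{GKS} described all weighted homogeneous models of $2$-nondegenerate hypersurfaces; see \cite{GS} for $\C^4$. In our setting these models depend on holomorphic functions of one variable, and their symbols are in general not constant. Homogeneous examples are found in \cite{PZ,Sy,SZ}.

We strengthen the result of \cite{KKS} in three ways. For every nilpotent symbol, the number of variables in the free functions is raised from $1$ to at least $n$. The construction is extended to a larger class of symbols. Finally, this class is shown to contain all constant symbols of tubes and of pseudoconvex hypersurfaces.

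Put $m=n-1$ and $V=\C^m$, and let $(w,z,\zeta)\in\C\times V\times\C$ be coordinates on $\C^{n+1}$. A symbol is represented by a pair $(\ell,A)$. Here $\ell$ is a nondegenerate Hermitian form on $V$, linear in its first argument, and $A\neq0$ is an antilinear operator that is \emph{self-adjoint}, meaning $\ell(Ax,y)=\ell(Ay,x)$. Pairs are taken up to isomorphism, real rescaling of $\ell$, and complex rescaling of $A$. The symbol is \emph{regular} in the sense of \cite{PZ} if $A^3=\lambda A$ for some $\lambda\in\R$. We call it \emph{almost regular} if
\[
A^3-\lambda A\ \text{ is nilpotent for some }\lambda\in\R,
\]
that is, if $A^2$ has at most one nonzero eigenvalue. Nilpotent symbols are the case $\lambda=0$.

Let $N$ be the nilpotent part of the real-linear operator $A$. Give the vectors of a Jordan chain $e,Ne,\dots,N^{k-1}e$ the levels $k-1,k-3,\dots,1-k$, and let $W_j$ be spanned by the vectors of level at most $j$ in a Jordan basis. We call an operator \emph{lowering} if it maps each $W_j$ into $W_{j-2}$. Our hypersurfaces are built from the following germs at $0$, which we call \emph{admissible data}:
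\begin{itemize}
\item a convergent series $S(\zeta)=\zeta A+\sum_{j\geq2}\zeta^jA_j$, where the $A_j$ are antilinear, self-adjoint and lowering;
\item a function $Q(u,\zeta)=F(u)+\re G(u,\zeta)$ with $F,G=O(|u|^3)$. Here $F$ is any smooth real function on $V/(W_{-1}+A^mV)$, and $G$ is any smooth complex function on $(V/W_0)\times\C$ that is holomorphic in $\zeta$.
\end{itemize}

\begin{theorem}\label{main}
Let $(\ell,A)$ be almost regular and let $(S,Q)$ be admissible. Near the origin, the hypersurface $M(S,Q)$ given by
\begin{equation}\label{formula}
\re w=\re\ell(z,u)+Q(u,\zeta),\qquad u=(1-S(\zeta))^{-1}z,
\end{equation}
is uniformly $2$-nondegenerate with a rank $1$ Levi kernel, and its symbol at every point is $(\ell,A)$.
\end{theorem}

The proof is in Section \ref{sec:main}. As an example, take one nilpotent block and $S=\zeta A$. Then $u_1=z_1$, $u_j=z_j+\zeta\bar u_{j-1}$, and \eqref{formula} reads
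\[
\re w=\re\sum_{j+k=n}z_j\bar u_k+F\big(u_1,\dots,u_{\lfloor n/2\rfloor}\big)+\re G\big(u_1,\dots,u_{\lfloor (n-1)/2\rfloor},\zeta\big).
\]
Neither $F$ nor $G$ needs to be holomorphic in the $u_j$. Thus $F$ has $n$ real arguments if $n$ is even, and $G$ has $n-1$ real arguments and one holomorphic argument if $n$ is odd. The tubes \eqref{KKS} correspond to one particular $S$, with $G=0$ and $F=2f(\re u_1)$; see Remark \ref{rem:KKS}.

The next result shows that this freedom cannot be removed by changes of coordinates. Two hypersurfaces through $0$ are called \emph{equivalent} if a local biholomorphism fixing $0$ maps one germ to the other.

\begin{theorem}\label{moduli}
Let $(\ell,A)$ be almost regular. There are constants $c>0$, $d\geq2$, $\delta$ and an explicit vector space $\cP$ of real-valued polynomials in $u,\bar u,\zeta,\bar\zeta$ with the following properties, where $\cP_k\subset\cP$ consists of the polynomials of degree at most $k$.
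\begin{enumerate}
\item For $Q\in\cP$, the hypersurface \eqref{formula} with $S=\zeta A$ satisfies the conclusion of Theorem \ref{main}.
\item $\dim\cP_k\geq ck^d$ for all large $k$.
\item For every $k$, each equivalence class in $\cP_k$ lies in a semialgebraic set of dimension at most $\delta$.
\end{enumerate}
If $A$ is nilpotent and has $o$ Jordan blocks of odd size, one can take
\[
d=n-1+\max(o,1)\ \geq\ n.
\]
\end{theorem}

So the hypersurfaces of degree at most $k$ carry at least $ck^d-\delta$ moduli. The same count gives exponent $1$ for the families of \cite{KKS}, and at most $2n+1$ for all real hypersurfaces in $\C^{n+1}$ together. When $A^2$ is a nonzero scalar, the only admissible $Q$ is zero, and $\cP$ comes from a separate construction in Section \ref{sec:scalar}.

For most nilpotent symbols we can determine the equivalences exactly. Call an admissible $Q$ \emph{reduced} if it is real-analytic and each monomial of its Taylor series has degree at least $5$ in $u$ and at least $5$ in $\bar u$. This does not decrease the number of variables in the free functions.

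\begin{theorem}\label{classification}
Let $A$ be nilpotent with $\rank A^2\geq2$, and let $(S,Q)$ and $(\tilde S,\tilde Q)$ be admissible with $Q,\tilde Q$ reduced. The equivalences $M(S,Q)\to M(\tilde S,\tilde Q)$ are exactly the local biholomorphisms $(w,z,\zeta)\mapsto(cw,Uz,\chi(\zeta))$, with $c\in\R^*$, $U\in\mathrm{GL}(V)$ and $\chi(0)=0$, that satisfy
\begin{equation}\label{linear}
\ell(Ux,Uy)=c\,\ell(x,y),\qquad \tilde S(\chi(\zeta))\,U=U\,S(\zeta)
\end{equation}
and $\tilde Q(Uu,\chi(\zeta))=c\,Q(u,\zeta)$.
\end{theorem}

Any number of Jordan blocks is allowed here. For one block the rank condition is the condition $n>4$ of \cite[Theorem 1.2]{KKS}. Theorem \ref{classification} complements that result and does not contain it, since $f(\re u_1)$ is not reduced. Theorems \ref{moduli} and \ref{classification} are proved in Section \ref{sec:class}, after a study of the linearized problem in Section \ref{sec:inf}.

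In Section \ref{sec:converse} we prove the following converse. No analyticity or homogeneity is assumed.

\begin{theorem}\label{converse}
Let $M$ be a smooth uniformly $2$-nondegenerate hypersurface with a rank $1$ Levi kernel and constant symbol. If $M$ is a tube, the symbol is almost regular. If $M$ is pseudoconvex, the symbol is regular.
\end{theorem}

When $\ell$ is definite, the Takagi factorization shows that a symbol is determined by the eigenvalues of $A^2\geq0$ up to a common factor. These symbols depend on $n-2$ continuous parameters, and the regular ones are those whose nonzero eigenvalues are equal. Theorems \ref{moduli} and \ref{converse} therefore give a dichotomy.

\begin{corollary}\label{dichotomy}
Exactly $n-1$ symbols with rank $1$ Levi kernel are constant symbols of pseudoconvex hypersurfaces in $\C^{n+1}$, namely
\[
\ell(x,y)=\sum x_j\bar y_j,\qquad Ax=(\bar x_1,\dots,\bar x_r,0,\dots,0),\qquad 1\leq r\leq n-1.
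\]
Each of them is the constant symbol of a family with infinitely many moduli.
\end{corollary}

It was known that a generic definite symbol has no homogeneous model \cite[Theorem 7.1]{SZ}. Since regular symbols do have homogeneous models \cite{PZ}, Corollary \ref{dichotomy} answers the question of Sykes and Zelenko for pseudoconvex structures with a rank $1$ Levi kernel: a symbol is a constant symbol if and only if it has a homogeneous model.

We do not determine all constant symbols of indefinite signature. Some of them are not almost regular. For instance, $A^2$ has two nonreal eigenvalues for the homogeneous model of type I in \cite{GS,Sy}.

\section{Preliminaries}

Let $H$ be the bundle of $(1,0)$ vectors tangent to a hypersurface, and let the vector field $K$ span its Levi kernel. The symbol at a point consists of the Levi form on $H/\C K$ and the antilinear operator $X\mapsto[K,\bar X]$ modulo $\bar H\oplus\C K$. This operator is self-adjoint, and $2$-nondegeneracy means that it is nonzero. The span of $K$ and $\bar K$ is involutive, and its leaves, the \emph{Levi leaves}, are complex curves. See \cite{PZ,SZ} for these facts.

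For $x\in V$ write $\partial_x=\sum x_j\,\partial/\partial z_j$ and $\bar\partial_x=\sum\bar x_j\,\partial/\partial\bar z_j$. For a hypersurface $\re w=\Phi(z,\zeta)$, projection identifies $H$ with $T^{1,0}(V\times\C)$, and the Levi form with the complex Hessian $\cL_\Phi$. Suppose that $\cL_\Phi$ is nondegenerate on $V$ and that its kernel is spanned by $K=\partial_\zeta-\partial_\kappa$, where $\kappa$ is a $V$-valued function. Then the symbol is
\begin{equation}\label{symbol}
\ell_\Phi=\cL_\Phi|_V,\qquad A_\Phi x=\bar\partial_x\kappa .
\end{equation}

Now let $A=A_s+N$ be the Jordan decomposition of $A$ over $\R$. Both parts are real polynomials in $A$, so they are symmetric for $\re\ell$. Both are antilinear, by uniqueness of the decomposition and because conjugation by $i$ changes the sign of $A$. We have $A_sV=A^mV$, and $A_s^3=\lambda A_s$ if the symbol is almost regular.

The filtration $W$ is the monodromy filtration of $N$ \cite[1.6]{De}. It is the only finite increasing filtration for which $N$ is lowering and $N^j:W_j/W_{j-1}\to W_{-j}/W_{-j-1}$ is bijective for $j\geq0$. Explicitly,
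\[
W_j=\sum_{i\geq\max(0,-j)}N^iV\cap\ker N^{i+j+1}.
\]
Hence the $W_j$ are complex $A$-invariant subspaces, and they do not change when $A$ is rescaled. The filtration $(W_{-j-1})^\perp$ has the same two characterizing properties, so
\begin{equation}\label{perp}
W_j^\perp=W_{-j-1}.
\end{equation}

The following lemma is what keeps the symbol constant. Its first step adapts a standard open orbit argument for $\mathfrak{sl}_2$-triples, which goes back to Kostant \cite{Ko}.

\begin{lemma}\label{stability}
Let $\ell'$ be a Hermitian form and $A'$ an $\ell'$-self-adjoint antilinear operator. If $(\ell',A')$ is sufficiently close to $(\ell,A)$ and $A'-A$ is lowering, then the two pairs are isomorphic.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the space of antilinear lowering operators. We claim that each $B\in\mathfrak a$ equals $[X,A]$ for a complex-linear $X$ preserving $W$.

A Jordan basis of $A$ in $V\otimes_\R\C$ grades this space by level. In this grading $A_s$ has degree $0$, and $N$ is the element of degree $-2$ of an $\mathfrak{sl}_2$-triple commuting with $A_s$. Decompose the endomorphisms into eigenspaces of $\operatorname{ad}A_s$. On an eigenspace with nonzero eigenvalue, $\operatorname{ad}A$ is a bijection of the part of degree $\leq-2$. On the zero eigenspace $\operatorname{ad}A=\operatorname{ad}N$, which maps degree $j$ onto degree $j-2$ for all $j\leq0$. So $B=[X,A]$ for some $X$ preserving the filtration. Taking the real part of $X$, and then its complex-linear part, proves the claim.

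Consider the Lie group of those $U\in\mathrm{GL}(V)$ that preserve $W$ and satisfy $UAU^{-1}\in A+\mathfrak a$. It acts on $A+\mathfrak a$, and by the claim the orbit map of $A$ is a submersion. Conjugating by an element near the identity, we may assume that $A'=A$.

Write $\ell'(x,y)=\ell(Tx,y)$, with $T$ linear, $\ell$-self-adjoint and near $1$. Then
\[
\ell(TAx,y)=\ell(TAy,x)=\ell(Ay,Tx)=\ell(ATx,y),
\]
so $T$ commutes with $A$. The binomial series for $T^{1/2}$ has real coefficients. Hence $T^{1/2}$ is self-adjoint and commutes with $A$, and it is the required isomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Put $P=\re\ell(z,u)$ and $\Phi=P+Q$. We use both $(z,\zeta)$ and $(u,\zeta)$ as coordinates, with $z=u-S(\zeta)u$. The operators $\partial_x$ and $\bar\partial_x$ always refer to $(z,\zeta)$.

\subsection*{The model}
The function $P$ is the critical value in $u$ of $2\re\ell(z,u)-\ell(u,u)+\re\ell(Su,u)$. Therefore
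\begin{equation}\label{dP}
\partial_xP=\ell(x,u),\qquad \partial_\zeta P=\tfrac12\ell(S'u,u).
\end{equation}
Set $R=(1-S^2)^{-1}$ and $B=S'R$. The operator $R$ is complex-linear and preserves $W$, and $u=Rz+RSz$. Hence
\[
\ell_P(x,y)=\ell(x,Ry),\qquad \bar\partial_x(S'u)=Bx .
\]
In particular \eqref{perp} also holds for $\ell_P$. Lowering operators form an ideal in the algebra of operators preserving $W$. Modulo this ideal $S\equiv\zeta A_s$ and $S'\equiv A_s$, so
\begin{equation}\label{B}
B\equiv A_s(1-|\zeta|^2A_s^2)^{-1}=(1-\lambda|\zeta|^2)^{-1}A_s .
\end{equation}

Let $D$ be differentiation in $\zeta$ at fixed $u$. In the coordinates $(z,\zeta)$ it is the $(1,0)$ field $D=\partial_\zeta-\partial_{S'u}$, and it annihilates the coefficients of $\bar D$. For every real function $\Psi$ and constant $x\in V$ we thus have
\begin{equation}\label{hess}
\cL_\Psi(D,D)=D\bar D\Psi,\qquad
\cL_\Psi(D,x)=D\bar\partial_x\Psi=\bar\partial_xD\Psi+\partial_{Bx}\Psi .
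\end{equation}
At fixed $u$, both $P=\ell(u,u)-\re\ell(Su,u)$ and $Q$ are harmonic in $\zeta$. Also $\bar\partial_xP=\ell(u,x)$. It follows that
\begin{equation}\label{null}
\cL_P(D,\cdot)=0,\qquad \cL_Q(D,D)=0 .
\end{equation}

\subsection*{The Levi kernel}
Call a function \emph{$E$-invariant} if it is unchanged by translations along a subspace $E\subset V$. Each $W_j$ is preserved by $S$. So is $W_{-1}+A^mV$, except that the $A_j$ may map $A^mV$ outside it, and below we use only the following consequences. The functions $F$ and $G$ are respectively $W_{-1}$-invariant and $W_0$-invariant in $z$ as well as in $u$, and derivatives of invariant functions are invariant.

Define $V$-valued functions $b_0,b_1$ by
\[
\ell_P(b_0,x)=\cL_F(D,x),\qquad \ell_P(b_1,x)=\cL_{\re G}(D,x)\qquad(x\in V).
\]
By \eqref{hess}, $\cL_{\re G}(D,x)=D\bar\partial_x\re G$. This is $W_0$-invariant and vanishes for $x\in W_0$.

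Since $DF=0$, we have $\cL_F(D,x)=\partial_{Bx}F$, which is $W_{-1}$-invariant. We check that it vanishes for $x\in W_1$. A variation $\mu Bx$ of $z$, with $\mu\in\C$, produces the variation $(1-S)^{-1}\mu Bx$ of $u$. By \eqref{B}, the operator $(1-S)^{-1}\mu B$ is congruent, modulo lowering operators, to an operator with image in $A_sV$. So for $x\in W_1$ the variation of $u$ lies in $W_{-1}+A^mV$, along which $F$ is constant.

By \eqref{perp} we conclude that
\begin{equation}\label{b}
b_0\text{ is $W_{-2}$-valued and $W_{-1}$-invariant},\qquad
b_1\text{ is $W_{-1}$-valued and $W_0$-invariant}.
\end{equation}
Put $b=b_0+b_1$ and $K=D-\partial_b$. As $b$ takes values in $W_{-1}$ and $Q$ is $W_{-1}$-invariant, $\cL_Q(b,\cdot)=0$. Together with \eqref{null} this gives
\[
\cL_\Phi(K,x)=\cL_Q(D,x)-\ell_P(b,x)=0,\qquad \cL_\Phi(K,D)=0 .
\]
At the origin $\ell_\Phi=\ell$. Hence $K$ spans the Levi kernel near the origin.

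\subsection*{The symbol}
By \eqref{symbol},
\[
A_\Phi x=Bx+\bar\partial_xb_0+\bar\partial_xb_1 .
\]
By \eqref{b}, the second term kills $W_{-1}$ and has image in $W_{-2}$, and the third kills $W_0$ and has image in $W_{-1}$. Both are therefore lowering. Now \eqref{B} shows that $(1-\lambda|\zeta|^2)A_\Phi-A$ is lowering. Since $b=O(|z|^2)$, we have $A_\Phi=A$ at the origin. Lemma \ref{stability} applies to the pair $(\ell_\Phi,(1-\lambda|\zeta|^2)A_\Phi)$ at all nearby points, and the theorem follows. \qed

\begin{remark}\label{rem:KKS}
We locate the tubes \eqref{KKS} in this family. Let $Te_j=e_{j+1}$, $Te_m=0$, and $(x,y)=\sum_{j+k=n}x_jy_k$. Take $\ell(x,y)=(x,\bar y)$ and $S(\zeta)x=\sigma\bar x$, where $\sigma=\zeta T(2-\zeta T)^{-1}$. Put $p=\re u$ and $z^*=(1+\sigma)^{-1}z$. Then $z^*=(1-\zeta T)p+i\im u$, so $x^*:=\re z^*=(1-sT)p$ with $s=\re\zeta$, and
\[
\ell(z,u)=2(z^*,p)-(z^*,(1+\sigma)z^*).
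\]
With $2w^*=w+(z^*,(1+\sigma)z^*)$ and $Q=2f(\re u_1)$, equation \eqref{formula} becomes
\[
\re w^*=f(x_1^*)+(x^*,(1-sT)^{-1}x^*).
\]
This is \eqref{KKS}. The condition $f=O(x^3)$ is no restriction, by \cite[Lemma 5.1]{KKS}.
\end{remark}

\section{Defining equations when $A^2$ is scalar}\label{sec:scalar}

Suppose that $A^2=\lambda\neq0$, and take $S=\zeta A$. We perturb the model without moving its Levi leaves in $V\times\C$. The tool is a contour integral of the kind used in twistor constructions of hyperk\"ahler metrics \cite{HKLR}. For a holomorphic homogeneous polynomial $f$ on $V$ of degree $j\geq3$, an integer $\nu$, and small $\zeta$, put
\[
I_{f,\nu}(u,\zeta)=\frac1{2\pi i}\oint_{|\tau|=1}f(u-\tau Au)\left(\frac1{\tau-\zeta}+\frac{\lambda\bar\zeta}{1-\lambda\tau\bar\zeta}\right)\frac{d\tau}{\tau^\nu}.
\]
Write $f(u-\tau Au)=\sum_i\tau^if_i(u)$, so that $f_i$ has bidegree $(j-i,i)$. Then $I_{f,\nu}$ is the polynomial
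\begin{equation}\label{Ipoly}
I_{f,\nu}=\sum_{i\geq0}\zeta^if_{\nu+i}(u)+\sum_{i\geq1}(\lambda\bar\zeta)^if_{\nu-i}(u).
\end{equation}

\begin{proposition}\label{twistor}
If $Q$ is a finite sum of functions $\re I_{f,\nu}$, then \eqref{formula} satisfies the conclusion of Theorem \ref{main}.
\end{proposition}

\begin{proof}
We have
\[
u-\tau Au=\frac{(1-\lambda\tau\bar\zeta)z-(\tau-\zeta)Az}{1-\lambda|\zeta|^2},\qquad
\frac1{\tau-\zeta}+\frac{\lambda\bar\zeta}{1-\lambda\tau\bar\zeta}=\frac{1-\lambda|\zeta|^2}{(\tau-\zeta)(1-\lambda\tau\bar\zeta)}.
\]
Hence, with $df$ evaluated at $u-\tau Au$,
\[
\partial_xI_{f,\nu}=\frac1{2\pi i}\oint\frac{df(x)}{\tau-\zeta}\,\frac{d\tau}{\tau^\nu},\qquad
\bar\partial_xI_{f,\nu}=-\frac1{2\pi i}\oint\frac{df(Ax)}{1-\lambda\tau\bar\zeta}\,\frac{d\tau}{\tau^\nu}.
\]
At fixed $u$ the first expression is holomorphic in $\zeta$ and the second is antiholomorphic. So $D\bar\partial_xQ=0$. Also $D\bar DQ=0$ by \eqref{Ipoly}. By \eqref{hess} and the first identity in \eqref{null}, $D$ spans the Levi kernel near the origin. Thus $A_\Phi=(1-\lambda|\zeta|^2)^{-1}A$, and Lemma \ref{stability} applies with $A'=A$.
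\end{proof}

\section{Constant symbols of tubes and of pseudoconvex hypersurfaces}\label{sec:converse}

The pseudoconvex case of Theorem \ref{converse} is a statement about curves in the Siegel space $\mathfrak H$ of complex symmetric $m\times m$ matrices $Z$ with $\im Z>0$. For $Z\in\mathfrak H$ and a symmetric matrix $Y$ put
\[
\Xi(Z,Y)=(\im Z)^{-1}\,Y\,(\im Z)^{-1}\,\bar Y .
\]
Its eigenvalues are nonnegative, and they are not all zero if $Y\neq0$.

\begin{proposition}\label{siegel}
Let $Z(\zeta)$ be a holomorphic immersion of a disc into $\mathfrak H$. If the eigenvalues of $\Xi(Z,Z')/\tr\Xi(Z,Z')$ do not depend on $\zeta$, then the nonzero ones are equal.
\end{proposition}

Chan and Mok \cite{ChM} studied curves that exit a bounded symmetric domain, and isometrically embedded Poincar\'e discs whose tangent lines all have the same type. Our curve need not reach the boundary or have constant curvature. Following the polarization method of Calabi \cite{Ca} and Mok \cite{Mo}, we pass to an algebraic variety that does reach the boundary.

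\begin{proof}
\emph{Step 1: Zariski closure.} Let $\cX$ be the Zariski closure of the set of pairs $(Z(\zeta),Z'(\zeta))$, and let $\cZ$ be that of the set of matrices $Z(\zeta)$. Both are irreducible. By generic smoothness there are smooth, dense, Zariski open subsets $\cX^\circ$ and $\cZ^\circ$ such that the projection $\cX^\circ\to\cZ^\circ$ is a surjective submersion. If a polynomial $p$ vanishes on $\cZ$, then $dp_Z(Y)$ vanishes on the curve and hence on $\cX$. So $Y\in T_Z\cZ^\circ$ for all $(Z,Y)\in\cX^\circ$.

By hypothesis there are constants $c_j$ such that
\begin{equation}\label{traces}
\tr\Xi^j=c_j(\tr\Xi)^j\qquad(j\geq1)
\end{equation}
along the curve. After clearing denominators, these are polynomial identities in $Z,Y,\bar Z,\bar Y$. They remain true when $\zeta$ and $\bar\zeta$ are treated as independent variables, so they hold on $\cX\times\bar\cX$. Thus \eqref{traces} holds at every $(Z,Y)\in\cX$ with $Z\in\mathfrak H$.

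\emph{Step 2: a piece of boundary.} The set $\Omega=\cZ^\circ\cap\mathfrak H$ is open and nonempty. For some $x\in\R^m$ the regular function $x^TZx$ is nonconstant on $\cZ^\circ$, so it omits only finitely many values. Hence $\Omega$ is not dense. Its boundary is a semialgebraic set that disconnects the connected manifold $\cZ^\circ$, and so it has real codimension one. Near a generic point of a stratum of top dimension, the boundary is a hypersurface $\Gamma=\{\rho=0\}$, where $\rho(Z,\bar Z)$ is a real polynomial with $d\rho\neq0$ on $T\cZ^\circ$. We choose the sign so that $\{\rho>0\}\subset\Omega$ locally.

\emph{Step 3: a transversal vector.} We claim that $\partial\rho(Y_0)\neq0$ for some $(Z_0,Y_0)\in\cX^\circ$ with $Z_0\in\Gamma$. Suppose not, and complexify. Then $\rho_Z(Z,T)Y$ vanishes on an open piece of the hypersurface
\[
\{(Z,Y,T)\in\cX^\circ\times\bar\cZ^\circ:\ \rho(Z,T)=0\},
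\]
and therefore on an irreducible component of it. Let $\mathcal W$ be the nonempty Zariski open part of this component on which the differentials of $\rho$ along $\cZ^\circ$ and along $\bar\cZ^\circ$ are both nonzero. The projection $\mathcal W\to\cX^\circ$ is a submersion, so its image contains a dense Zariski open set. Thus $\mathcal W$ contains a point $(Z(\zeta_1),Z'(\zeta_1),T_1)$.

Near $(\zeta_1,T_1)$, the function $r(\zeta,T)=\rho(Z(\zeta),T)$ satisfies $d_Tr\neq0$, and $r_\zeta=0$ on $\{r=0\}$. So $r_\zeta$ is a holomorphic multiple of $r$, and consequently $r(\cdot,T_1)\equiv0$. Then $\rho(\cdot,T_1)$ vanishes on all of $\cZ$. This contradicts the definition of $\mathcal W$ and proves the claim.

\emph{Step 4: the limit.} Let $E\subset\R^m$ be the kernel of $\im Z_0$, and let $k=\dim E\geq1$. For nonzero $x\in E$, the function $x^T(\im Z)x$ is pluriharmonic on $\cZ^\circ$, positive on $\{\rho>0\}$, and zero at $Z_0$. By the Hopf lemma, its differential at $Z_0$ is a positive multiple of $d\rho$. So there is a positive definite form $C$ on $E$ such that $(\im Y)|_E=d\rho(Y)\,C$ for all $Y\in T_{Z_0}\cZ^\circ$. Applying this to $Y_0$ and $iY_0$ gives
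\[
Y_0|_E=\mu C,\qquad \mu=2i\,\partial\rho(Y_0)\neq0 .
\]
Choose a smooth path $(Z_t,Y_t)$ in $\cX^\circ$ starting at $(Z_0,Y_0)$ with $\rho(Z_t)=t$. In block form for $E\oplus E^\perp$,
\[
\im Z_t=\begin{pmatrix}tC+O(t^2)&O(t)\\O(t)&C'+O(t)\end{pmatrix},\qquad C'>0 .
\]
As $t\to0^+$ we obtain
\[
t(\im Z_t)^{-1}\to\begin{pmatrix}C^{-1}&0\\0&0\end{pmatrix},\qquad
t^2\,\Xi(Z_t,Y_t)\to\begin{pmatrix}|\mu|^2\,\mathrm{Id}&*\\0&0\end{pmatrix}.
\]
Now \eqref{traces} gives $c_j=k^{1-j}$ for all $j$. Hence the normalized eigenvalues are $1/k$, with multiplicity $k$, and $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $M$ is pseudoconvex. We use the curve of Lagrangian subspaces attached to a Levi leaf, as in \cite[Section 2]{SZ}. The Levi leaves are the Cauchy characteristics of $\re(H\oplus\bar H)$, so this distribution descends to a contact distribution on the local leaf space. Fix a leaf with holomorphic coordinate $\zeta$, and identify the corresponding contact hyperplane with the standard symplectic space $\R^{2m}$.

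At each point of the leaf, $\bar H$ projects onto a Lagrangian subspace of $\C^{2m}$. Since $\ell$ is definite, this subspace is a graph $\{(x,Z(\zeta)x)\}$ with $Z$ symmetric and $\im Z$ definite. We may assume that $\im Z>0$. Under the projection, the bracket with a field tangent to the leaves becomes differentiation along the leaf. Hence $[\bar K,\bar H]\subset\bar H$ says that $Z(\zeta)$ is holomorphic.

Take $K=\partial_\zeta$ along the leaf. To compute $A$, we conjugate $(x,\bar Zx)$, differentiate, and project to the graph of $\bar Z$ along the graph of $Z$. The result is
\[
Ax=(\bar Z-Z)^{-1}Z'\bar x,\qquad\text{so}\qquad A^2=\tfrac14\,\Xi(Z,Z').
\]
Thus $Z'\neq0$, and constancy of the symbol gives the hypothesis of Proposition \ref{siegel}. So the nonzero eigenvalues of $A^2$ are equal, and the symbol is regular.

Now suppose that $M$ is a tube. After a real linear change of coordinates it is locally given by $\re w=\Phi(x,s)$, where $x=\re z$, $s=\re\zeta$, and $\cL_\Phi$ is nondegenerate on $V$. Then $\kappa$ in \eqref{symbol} is a real function of $(x,s)$, and $A_\Phi y=\frac12J\bar y$ with $J=\partial\kappa/\partial x$.

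The bracket $[K,\bar K]$ lies in the span of $K$ and $\bar K$ and has no $\partial_\zeta$ or $\partial_{\bar\zeta}$ component, so it vanishes. This means that $(\partial_s-\kappa\cdot\nabla_x)\kappa=0$. Differentiating in $x$ gives $dJ/ds=J^2$ along the integral curves of $\partial_s-\kappa\cdot\nabla_x$. Along such a curve the eigenvalues of $J$ are therefore $a_j/(1-sa_j)$, with constants $a_j$.

Since the symbol is constant, the ratio of two nonzero eigenvalues takes only finitely many values, so it is constant. This forces all nonzero $a_j$ to be equal. Hence $A_\Phi^2=J^2/4$ has at most one nonzero eigenvalue.
\end{proof}

\section{Infinitesimal automorphisms and deformations of the models}\label{sec:inf}

Fix an admissible $S$ and let $M_0=M(S,0)$. We use the homological method of Chern and Moser \cite{CM} with the weights $[w]=2$, $[z]=1$, $[\zeta]=0$, as in \cite{GKS,KK,KKS}. A holomorphic field $X=f\partial_w+\partial_g+h\partial_\zeta$ has weight $j$ if $f,g,h$ have weights $j+2,j+1,j$. Its components are then polynomials in $(w,z)$ whose coefficients are holomorphic germs in $\zeta$. Put
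\[
\Theta(X)=f-2\ell(g,u)-h\,\ell(S'u,u),\qquad L(X)=\re\Theta(X)\big|_{w=P+iv}.
\]
By \eqref{dP}, the kernel $\g_j$ of $L$ on fields of weight $j$ is the weight $j$ part of the algebra $\mathfrak{hol}(M_0,0)$ of infinitesimal automorphisms.

When we complexify, we write $y$ for $\bar u$ and set
\[
\ell(x,u)=\langle x,y\rangle,\qquad S(\zeta)u=\sigma(\zeta)y,\qquad Au=\alpha y,\qquad \ell(S'u,u)=q(y,\zeta).
\]
Here $\langle\cdot,\cdot\rangle$ is a nondegenerate bilinear form and $\sigma=\zeta\alpha+O(\zeta^2)$ is a holomorphic matrix. The quadratic form $q_0(y)=q(y,0)=\langle\alpha y,y\rangle$ has the same rank as $A$.

For homogeneous models, a vanishing result of the following kind comes from \cite[Theorem 3.7]{SZ2}. Our models need not be homogeneous, so we argue directly.

\begin{lemma}\label{positive}
If $A$ is nilpotent and $\rank A^2\geq2$, then $\g_j=0$ for all $j\geq1$.
\end{lemma}

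\begin{proof}
The hypothesis implies that $\rank A\geq3$ and $m\geq4$. Write $X\in\g_1$ as $X'+wX''$, with $X'$ and $X''$ independent of $w$. Parametrize $M_0$ by $(u,\zeta,t)$, with $z=u-Su$ and $w=\ell(z,u)+it$. At fixed $(u,t)$ the function $\Theta(X)$ is holomorphic in $\zeta$ and purely imaginary, so it does not depend on $\zeta$. Therefore $\Theta(X'')=e(u,y)$ is a real linear function, and $\Theta(X)|_{t=0}=i\,r(u,y)$ for a real cubic form $r$. In the independent variables $z,y,\zeta$ this reads
\begin{equation}\label{cubic}
i\,r(z+\sigma y,y)=f(z,\zeta)-2\langle g(z,\zeta),y\rangle-h(z,\zeta)\,q(y,\zeta)+\langle z,y\rangle\, e(z+\sigma y,y),
\end{equation}
where $f,g,h$ are the components of $X'$ and have degrees $3,2,1$ in $z$.

Let $r_{ab}$ be the part of $r$ of bidegree $(a,b)$. Setting $z=0$ in \eqref{cubic} gives $r(\sigma y,y)=0$. Hence $r_{03}=0$, so $r_{30}=0$ by reality, and
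\begin{equation}\label{r12}
r_{12}(\alpha y,y)=0 .
\end{equation}
Now consider the terms of \eqref{cubic} that are linear in $z$, and put $h_0=h(\cdot,0)$. At $\zeta=0$ they give the first formula below, and conjugation gives the second:
\begin{align*}
r_{12}(u,y)&=i\,h_0(u)\,q_0(y)-i\langle u,y\rangle\, e(0,y),\\
r_{21}(u,y)&=\beta(y)\,\ell(u,Au)+i\langle u,y\rangle\, e(u,0),
\end{align*}
where $\beta(\bar u)=\overline{ih_0(u)}$. Substitute $r_{21}$ into the same terms and take the coefficient of $\zeta$. With $\varepsilon(y)=e(\alpha y,0)$ we get
\begin{equation}\label{key}
i\beta(y)\langle A^2z,y\rangle-\varepsilon(y)\langle z,y\rangle\in\C\, q_0(y)\qquad\text{for all }z\in\ker h_0 .
\end{equation}

Suppose that $h_0\neq0$, so that $\beta\neq0$. The left side of \eqref{key} vanishes for all $z$ in a subspace of dimension at least $m-2\geq2$. Choose such a $z$ for which $\langle z,\cdot\rangle$ is not a multiple of $\beta$. Then $\beta$ divides $\varepsilon$, say $\varepsilon=i\mu\beta$. Now \eqref{key} says that $\beta(y)\langle(A^2-\mu)z,y\rangle\in\C q_0$ for $z\in\ker h_0$. A quadratic form of rank at least $3$ is irreducible, so $A^2-\mu$ vanishes on the hyperplane $\ker h_0$. This is impossible for $\mu\neq0$ because $A$ is nilpotent, and for $\mu=0$ because $\rank A^2\geq2$.

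So $h_0=0$. Then \eqref{r12} gives $e(0,y)=0$, whence $e=0$ and $r=0$. Separating degrees in $y$ in the identities $\Theta(X')=\Theta(X'')=0$ shows that $X=0$.

For $a\in V$, the field $X_a=2\ell(z,a)\partial_w+\partial_{a-S(\zeta)a}$ satisfies $\Theta(X_a)=4i\im\ell(u,a)$, so it lies in $\g_{-1}$. Moreover $[X_a,X_b]=4i\im\ell(a,b)\,\partial_w$. Let $j\geq2$ and assume that $\g_{j-1}=0$. Any $X\in\g_j$ then commutes with all $X_a$ and with $\partial_w$. Its zero set contains the $\zeta$-axis and is invariant under the complex flows of these fields, which span a complement to that axis. Hence $X=0$.
\end{proof}

Next we show that reduced perturbations are not in the image of $L$. If $N\neq0$, put $V_0=W_{-1}$. If $N=0$, put $V_0=AV$. In both cases $V_0\neq0$, and every admissible $Q$ is $V_0$-invariant in $u$. Let $\cN$ be the space of real-valued, real-analytic germs $Q(u,\zeta)$ that are $V_0$-invariant, are harmonic in $\zeta$, and contain only monomials of degree at least $5$ in each of $u$ and $\bar u$. This space contains all reduced $Q$ and their weighted components.

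\begin{lemma}\label{image}
Let $(\ell,A)$ be almost regular. If $Q\in\cN$ has weight $k$ and $Q=L(X)$ for a field $X$ of weight $k-2$, then $Q=0$.
\end{lemma}

\begin{proof}
Complexify, and set $\bar\zeta=0$ and $v=0$. Then $\bar z=y$, $u=z+\sigma y$, and
\[
w=\bar w=P=P_1+P_2,\qquad P_1=\langle z,y\rangle,\quad P_2=\tfrac12\langle\sigma y,y\rangle\neq0 .
\]
We work with polynomials in $(z,y)$ over the field of meromorphic germs in $\zeta$, and subscripts denote degree in $y$. Modulo $P$, the polynomial $\Theta(X)$ has degree at most $2$ in $y$, and its conjugate has degree at most $2$ in $z$. So if $\hat Q=Q(z+\sigma y,y,\zeta,0)$, there is a polynomial $E$ such that
\begin{equation}\label{recursion}
\hat Q_i=P_1E_{i-1}+P_2E_{i-2}\qquad(3\leq i\leq k-3).
\end{equation}

Suppose that $Q\neq0$. Since $Q$ is real and harmonic in $\zeta$, we have $Q(u,y,\zeta,0)\neq0$. Let $j$ be its lowest degree in $y$, so that $5\leq j\leq k-5$. Then $\hat Q_i=0$ for $i<j$, while $\hat Q_j$ is nonzero and $V_0$-invariant in $z$.

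The cases $i=3,4$ of \eqref{recursion} give $P_1^2E_3=P_2^2E_1$. Since $m\geq2$, the polynomial $P_1$ is irreducible, and it does not divide $P_2$. So $P_1^2$ divides $E_1$, which has degree $1$ in $y$. Hence $E_1=0$. Now \eqref{recursion} gives successively $E_2=\dots=E_{j-2}=0$ and $\hat Q_j=P_1E_{j-1}$. But every factor of a nonzero $V_0$-invariant polynomial is $V_0$-invariant, and $P_1$ is not. This is a contradiction.
\end{proof}

\section{Holomorphic classification}\label{sec:class}

We follow the scheme of \cite[Section 8]{KKS}: first split off the weight-preserving part of an equivalence, and then examine the remaining terms by increasing weight. The next lemma is essentially contained in \cite{GKS}. We prove it in our coordinates.

\begin{lemma}\label{leading}
Let $\varphi:M(S,Q)\to M(\tilde S,\tilde Q)$ be an equivalence between real-analytic hypersurfaces from Theorem \ref{main} or Proposition \ref{twistor}. Then each component of $\varphi$ is the corresponding component of
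\[
\varphi_0(w,z,\zeta)=(cw,Uz,\chi(\zeta))
\]
plus terms of higher weight, where $\varphi_0$ is invertible and satisfies \eqref{linear}. Conversely, any such $\varphi_0$ maps $M(S,Q)$ onto $M(\tilde S,Q^*)$, where $Q^*(Uu,\chi(\zeta))=c\,Q(u,\zeta)$.
\end{lemma}

\begin{proof}
In both hypersurfaces the $\zeta$-axis is the Levi leaf through $0$, and the complex tangent space along it is $\{dw=0\}$. The map $\varphi$ preserves these objects, so it does not lower weights. Its weight-preserving part
\[
\varphi_0=\big(a(\zeta)w+p(z,\zeta),\,U(\zeta)z,\,\chi(\zeta)\big),
\]
with $p$ quadratic in $z$, is invertible. The terms of weight $2$ in the mapping equation give
\[
\re\big(a(P+iv)+p\big)=\tilde P(Uz,\chi).
\]
The coefficient of $v$ shows that $a$ is a real constant $c$. Setting $\bar z=0$ and $\bar\zeta=0$ gives $p=0$. Setting only $\bar\zeta=0$ then gives
\[
c\,\ell(z,z)+\tfrac c2\,\ell(S(\zeta)z,z)=\ell(U(\zeta)z,U(0)z)+\tfrac12\,\ell\big(\tilde S(\chi(\zeta))U(0)z,U(0)z\big).
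\]
Comparing bidegrees shows that $U$ is constant and that \eqref{linear} holds. Conversely, \eqref{linear} implies $\tilde u\circ\varphi_0=Uu$ and $\tilde P\circ\varphi_0=cP$.
\end{proof}

Let $\psi=\mathrm{id}+X_1+X_2+\cdots$ be a formal map, where $X_j$ has the components of a field of weight $j$. By \eqref{dP}, it takes $\re w=P+Q$ to $\re w=P+\tilde Q$ exactly when the weighted components satisfy
\begin{equation}\label{homological}
\tilde Q_k=Q_k+L(X_{k-2})+\Lambda_k\qquad(k\geq3).
\end{equation}
Here $\Lambda_k$ is a polynomial expression, with fixed real-analytic coefficients, in the $X_{j-2}$, $Q_j$, $\tilde Q_j$ with $j<k$, their conjugates and their derivatives. It vanishes if $X_1=\dots=X_{k-3}=0$.

\begin{proof}[Proof of Theorem \ref{classification}]
The listed maps are equivalences by Lemma \ref{leading}. Given an arbitrary equivalence $\varphi$, put $\psi=\varphi\circ\varphi_0^{-1}$. This map takes $M(\tilde S,Q^*)$ to $M(\tilde S,\tilde Q)$. By \eqref{linear}, $UAU^{-1}$ is a multiple of $A$, so $U$ preserves $W$ and $Q^*\in\cN$.

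Suppose that $\psi\neq\mathrm{id}$, and let $X_{k-2}$ be its first nonzero term. By \eqref{homological} we have $L(X_{k-2})=\tilde Q_k-Q^*_k\in\cN$. Lemma \ref{image} gives $L(X_{k-2})=0$, and Lemma \ref{positive} then gives $X_{k-2}=0$, a contradiction. So $\varphi=\varphi_0$ and $\tilde Q=Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
We first construct a space $\cP$, graded by weight, that satisfies (1) and (2) and meets the image of $L$ only in $0$.

Suppose that $A^2$ is not a nonzero scalar, and let $\cP$ consist of the reduced admissible polynomials. Theorem \ref{main} and Lemma \ref{image} apply. The function $F$ has $d_F=2\dim_\C V/(W_{-1}+A^mV)$ arguments. If $W_0\neq V$, the function $G$ has $d_G=2\dim_\C(V/W_0)+1$ arguments. Counting monomials gives (2) with $d=d_F$ whenever $d_F>0$, and with $d=d_G$ whenever $W_0\neq V$. If $N\neq0$, then $d_G\geq3$. If $N=0$, then $A$ has a kernel and $d_F\geq2$. If $A$ is nilpotent, then $d_F=m+o$ and $d_G=m-o+1$, and the larger of these is $m+\max(o,1)$.

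Suppose next that $A^2=\lambda\neq0$. Choose an $\ell$-orthogonal basis $e_i$ with $\ell(e_i,e_i)=\epsilon_i=\pm1$, and put
\[
\Delta=\sum\epsilon_i\,\partial_{e_i}\bar\partial_{e_i},\qquad \Delta_A=\sum\epsilon_i\,\partial_{e_i}\partial_{Ae_i}.
\]
Let $\cP$ be spanned by the polynomials $\re I_{f,\nu}$ with $\Delta_Af=0$ and $3\leq\nu<\frac12\deg f$. Proposition \ref{twistor} gives (1). Since $\Delta\big(f(z-\tau Az)\big)=-\tau(\Delta_Af)(z-\tau Az)$, each $f_\nu$ is $\Delta$-harmonic.

Assume that a sum $\sum_\nu\re I_{f^{(\nu)},\nu}$ of weight $j$ lies in the image of $L$, and restrict to $\zeta=0$, $v=0$. Modulo $\ell(z,z)$, an element of the image then contains only bidegrees $(a,b)$ with $\min(a,b)\leq2$. By \eqref{Ipoly}, the part of the sum of bidegree $(j-\nu,\nu)$ is $\frac12f^{(\nu)}_\nu$, so $\ell(z,z)$ divides $f^{(\nu)}_\nu$. By the Fischer decomposition, a $\Delta$-harmonic multiple of $\ell(z,z)$ is zero. Finally, $f_\nu=0$ implies $f=0$. Indeed, $f_\nu$ is a nonzero multiple of a polarization of $f$ evaluated on $z$ and $Az$, and these are independent variables after complexification.

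Thus $\cP$ meets the image of $L$ only in $0$, and an element of $\cP$ determines its $f^{(\nu)}$. The solutions of $\Delta_Af=0$ of degree $j$ form a space of dimension at least a constant times $j^{m-2}$, and $I_{f,\nu}$ has degree at most $2j$. Summing over $\nu$ and over $j\leq k/2$ gives (2) with $d=m\geq2$.

It remains to prove (3). For $S=\tilde S=\zeta A$, condition \eqref{linear} forces $\chi$ to be linear. So the maps $\varphi_0$ form a real algebraic group $\mathcal G$. The algebra of infinitesimal automorphisms of a holomorphically nondegenerate real-analytic hypersurface is finite-dimensional \cite{St}. Hence $\g_+=\bigoplus_{j\geq1}\g_j$ is finite-dimensional. Put $\delta=\dim\mathcal G+\dim\g_+$.

For each $j\geq3$, consider the real-valued, real-analytic germs of weight $j$ in $(z,\bar z,\zeta,\bar\zeta,v)$. In this space choose a linear complement $\mathcal C_j$ to the image of $L$ that contains the weight $j$ part of $\cP$. Choose also a linear projection of the fields of weight $j-2$ onto $\g_{j-2}$.

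Fix $Q\in\cP_k$. Given $(\varphi_0,Y)\in\mathcal G\times\g_+$, transform $Q$ by $\varphi_0$ into the polynomial $Q^*$. Solving \eqref{homological} recursively, we find a unique formal map $\psi$ whose terms project to the components of $Y$ and which takes $Q^*$ to a series $\tilde Q$ with $\tilde Q_j\in\mathcal C_j$ for all $j$. By induction on $j$, the terms $X_{j-2}$ and $\tilde Q_j$ lie in finite-dimensional spaces independent of $(\varphi_0,Y)$, and they are regular functions of $(\varphi_0,Y)$.

By Lemma \ref{leading} and this uniqueness, every element of $\cP_k$ equivalent to $Q$ is a value of the map $(\varphi_0,Y)\mapsto\sum_{j\leq k}\tilde Q_j$. The image of this map is semialgebraic and has dimension at most $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).

\bibitem{ChM} S. T. Chan and N. Mok, \emph{Asymptotic total geodesy of local holomorphic curves exiting a bounded symmetric domain and applications to a uniformization problem for algebraic subsets}, arXiv:1807.07409.

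\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974).

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{GKS} J. Gregorovi\v{c}, M. Kol\'a\v{r} and D. Sykes, \emph{Models of $2$-nondegenerate CR hypersurfaces in $\C^N$}, arXiv:2404.06525.

\bibitem{GS} J. Gregorovi\v{c} and D. Sykes, \emph{Defining equations of $7$-dimensional model CR hypersurfaces}, arXiv:2310.18588.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem{KK} M. Kol\'a\v{r} and I. Kossovskiy, \emph{A complete normal form for everywhere Levi-degenerate hypersurfaces in $\C^3$}, Adv. Math. 408 (2022).

\bibitem{KKS} M. Kol\'a\v{r}, I. Kossovskiy and D. Sykes, \emph{New examples of $2$-nondegenerate real hypersurfaces in $\C^N$ with arbitrary nilpotent symbols}, arXiv:2304.00619.

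\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem{Mo} N. Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012).

\bibitem{PZ} C. Porter and I. Zelenko, \emph{Absolute parallelism for $2$-nondegenerate CR structures via bigraded Tanaka prolongation}, J. Reine Angew. Math. 777 (2021).

\bibitem{St} N. K. Stanton, \emph{Infinitesimal CR automorphisms of real hypersurfaces}, Amer. J. Math. 118 (1996).

\bibitem{Sy} D. Sykes, \emph{Homogeneous $2$-nondegenerate CR manifolds of hypersurface type in low dimensions}, arXiv:2202.10123.

\bibitem{SZ} D. Sykes and I. Zelenko, \emph{On geometry of $2$-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations}, Adv. Math. 413 (2023); arXiv:2010.02770.

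\bibitem{SZ2} D. Sykes and I. Zelenko, \emph{Maximal dimension of groups of symmetries of homogeneous $2$-nondegenerate CR structures of hypersurface type with a $1$-dimensional Levi kernel}, arXiv:2102.08599.

\end{thebibliography}

\end{document}
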